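\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent{\bf $\bullet$ #1}\par\nopagebreak\smallskip\noindent}

\begin{document}
\title{\bf Lower tail of the one-dimensional KPZ height distribution
with Brownian initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider one-dimensional KPZ growth started from a Brownian profile of
strength $\sigma$. The limiting height distribution $F^{(\sigma)}$ is the GOE
Tracy-Widom distribution for $\sigma=0$ and the Baik-Rains distribution for
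$\sigma=1$. For other values no closed formula is known, and only the upper
tail has been determined. We prove that for every $\sigma>0$
\[
 \log F^{(\sigma)}(-s)=-\frac{s^3}{12}-\frac{2\sqrt2}{3\sigma^2}\,s^{3/2}
 +O(\sqrt{s}\,\log s),\qquad s\to\infty .
\]
Different strengths and drifts on the two sides of the origin are allowed, and
the dependence of the remainder on $\sigma$ is explicit. We also show that the
cubic coefficient passes from $1/12$ to the flat value $1/6$ when $\sigma$ is of
order $s^{-3/4}$. The proof compares the Brownian profile with a solvable model
that has about $\sigma^{-2}$ external sources.

\vspace{3mm}\noindent
[Keywords: KPZ universality class; Airy process; Baik-Rains distribution;
external sources; lower tail]
\end{abstract}

\section{Introduction}
A randomly growing interface in one dimension never forgets how it started.
In the Kardar-Parisi-Zhang (KPZ) universality class \cite{KPZ} the height
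fluctuates on the scale $t^{1/3}$ for a wide range of initial profiles, but the
limiting distribution depends on the profile. A droplet leads to the GUE
Tracy-Widom distribution and a flat substrate to the GOE Tracy-Widom
distribution \cite{TW94,TW96,PS,Jo}. A stationary interface leads to the
distribution found by Baik and Rains in the polynuclear growth model with
external sources \cite{BR}. These are all instances of one variational formula,
in which the initial profile is added to the Airy process minus a parabola
\cite{Jo,CLW,MQR}.

Stationary data are a very special kind of random data. If the initial slopes
are spatially homogeneous and sufficiently mixing, the rescaled profile is a
Brownian motion, but its variance need not be the stationary one. Chhita,
Ferrari and Spohn \cite{CFS} showed for the totally asymmetric exclusion process
that such data produce a family of universal distributions $F^{(\sigma)}$. Here
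$\sigma$ is the strength of the Brownian motion relative to the stationary one,
so that $\sigma=0$ is the flat case and $\sigma=1$ is the stationary case. These
are the only two values for which a closed formula is available, and it has been
a problem to extract the tails of the other distributions from the variational
formula.

For the upper tail, Meerson and Schmidt \cite{MS} predicted the exponent
$-\frac43(1+3\sigma^4)^{-1/2}s^{3/2}$ by the optimal fluctuation method, and
Ferrari and Vet\H{o} \cite{FV} proved it. Less is known about the lower tail.
Corwin and Ghosal \cite{CG} gave upper bounds for the KPZ equation with general
and with Brownian data. More recently Quastel and Rodriguez \cite{QR} obtained
the coefficient of $s^3$ for deterministic, asymptotically quadratic profiles,
and hydrodynamic large deviations of the Airy lines are studied in \cite{Hyd}.
To our knowledge the asymptotics of $F^{(\sigma)}(-s)$ has not been determined
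for any $\sigma\neq0,1$.

Here we find its first two terms for all $\sigma>0$. The leading term $-s^3/12$
is that of the droplet and does not depend on $\sigma$. The initial profile
first appears at order $s^{3/2}$, with a coefficient exactly proportional to
$\sigma^{-2}$. The result is Theorem \ref{thm:main}. The change to the flat
tail $-s^3/6$ as $\sigma\to0$ is located in Theorem \ref{thm:flat}.

The second term cannot be read off from a large deviation principle at speed
$s^3$. Indeed, moving the level $-s$ by as little as $s^{-1/2}$ already changes
the logarithm of the probability by an amount of order $s^{3/2}$. We therefore
argue by comparison with exact formulas. The Brownian profile has to avoid a
random barrier formed by the Airy process. Up to a small error, the logarithmic
cost of this is $\sigma^{-2}$ times a Dirichlet energy of the barrier. For the
model with $k$ external sources the cost is $k$ times the same energy. Baik's
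Painlev\'e formula \cite{Baik} for that model thus controls the Laplace
transform of the energy at the integers, and convexity supplies the values in
between. The Gaussian inequalities used in the comparison are standard; see
\cite{LS}.

In Section \ref{sec:model} we define the distributions and collect the known
results that we use. Section \ref{sec:sources} contains estimates for the
solvable models, uniform in the number of sources. General $\sigma$ is treated
in Section \ref{sec:general} and the transition to the flat case in Section
\ref{sec:flat}. We conclude in Section \ref{sec:conc}.

\section{Model and Known Height Distributions}\label{sec:model}
Let $\cA$ be the Airy$_2$ process \cite{PS}. It is continuous and stationary,
its law is invariant under $x\mapsto-x$, and $\cA(0)$ has the GUE Tracy-Widom
distribution $F_2$. We put $\cP(x)=\cA(x)-x^2$. Throughout,
$B,B_+,B_-,B_1,B_2,\dots$ are standard Brownian motions on $[0,\infty)$,
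independent of each other and of $\cA$.

For strengths $\sigma_\pm\ge0$ and drifts $w_\pm\in\R$ the height distribution is
\begin{equation}\label{defF}
 F(r)=\Prob\Big[\cP(\pm x)+\sqrt2\,\sigma_\pm B_\pm(x)-2w_\pm x\le r
 \ \text{ for all $x\ge0$ and both signs}\Big].
\end{equation}
The distribution $F^{(\sigma)}$ of \cite{CFS} is the case $\sigma_\pm=\sigma$,
$w_\pm=0$.

The model with $k$ sources on one side is described by
\begin{align}
 M(x;w_1,\dots,w_k)&=\max_{0=x_0\le x_1\le\dots\le x_k=x}\ \sum_{i=1}^k
 \Big\{\sqrt2\big(B_i(x_i)-B_i(x_{i-1})\big)-2w_i(x_i-x_{i-1})\Big\},\label{defM}\\
 G_k(r;w_1,\dots,w_k)&=\Prob\big[\cP(x)+M(x;w_1,\dots,w_k)\le r
 \ \text{ for all }x\ge0\big].\label{defG}
\end{align}
We write $M_k(x)=M(x;0,\dots,0)$. Then $M(x;w,\dots,w)=M_k(x)-2wx$, and $G_k$ is
nondecreasing in each $w_i$.

Let $q$ be the Hastings-McLeod solution of $q''=xq+2q^3$, for which
$q(x)\sim\mathrm{Ai}(x)$ as $x\to\infty$. It satisfies \cite{HM,Baik}
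\begin{equation}\label{qprop}
 q>0,\qquad q'<0,\qquad q(x)=\sqrt{-x/2}\,\big(1+O(x^{-2})\big)
 \quad(x\to-\infty).
\end{equation}
Hence $q(x)-\sqrt{\max(-x,0)/2}$ is integrable on $\R$. Integrating the
differential equation also gives $q'(x)=O(|x|^{1/2})$ as $x\to-\infty$.

Let $a(x,w)$ and $b(x,w)$ be the functions of Baik and Rains \cite{BR}, in the
normalization of \cite{IS}. They are real and smooth on $\R^2$, and by
\cite[Lemma 1.4]{Baik}
\begin{gather}
 \partial_xa=qb,\qquad \partial_xb=qa-wb,\qquad \lim_{x\to\infty}a(x,w)=1,
 \label{lax}\\
 a(x,w)=b(x,-w)\,e^{w^3/3-xw},\qquad b(x,w)=a(x,-w)\,e^{w^3/3-xw}.\label{sym}
\end{gather}
The following results are known.

\begin{theorem}\label{thm:known}\hfill

\noindent
(i) {\rm\cite{Jo,BBD}} As $s\to\infty$,
\begin{equation}\label{TWtail}
 \log F_2(-s)=-\frac{s^3}{12}-\frac18\log s+O(1),\qquad
 \log F^{(0)}(-s)=-\frac{s^3}{6}+O(s^{3/2}).
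\end{equation}

\noindent
(ii) {\rm\cite{CLW,Baik}} For distinct real $w_1,\dots,w_k$,
\begin{equation}\label{baik}
 G_k(x;w_1,\dots,w_k)=F_2(x)\,
 \frac{\det\big((w_m+\partial_x)^{n-1}a(x,w_m)\big)_{m,n=1}^k}
 {\prod_{m<n}(w_n-w_m)} .
\end{equation}

\noindent
(iii) {\rm\cite{CLW,BR}} Let $\sigma_+=\sigma_-=1$ and $w_++w_-\ne0$, and put
$a_\pm=a(x,w_\pm)$, $b_\pm=b(x,w_\pm)$. Then
\begin{equation}\label{BR}
 F(x)=a_+a_-F_2(x)+\frac{a_+a_--b_+b_-}{w_++w_-}\,F_2'(x).
\end{equation}

\noindent
(iv) {\rm\cite[Proposition 3.2]{Pu}, \cite[Theorem 1.2]{FV}} The process $\cA$
is positively associated, and $\sup_x(\cA(x)-x^2/4)<\infty$ almost surely.
\end{theorem}

\noindent{\bf Remark.}
Corwin, Liu and Wang \cite{CLW} identify the left hand sides of \eqref{baik} and
\eqref{BR} with the spiked distributions of \cite{BBP} and with the two-source
distribution of \cite{BR}. Formula \eqref{baik} is then
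\cite[Theorem 1.1]{Baik}, where our $a,b,q$ are called $f,-g,-u$. Formula
\eqref{BR} is due to \cite{BR}; we use it in the form given in
\cite[Section 5.2]{IS}. Our $w$ is twice the parameter of \cite{BR}.

\section{Lower Tail with Many Sources}\label{sec:sources}
From now on $L\ge1$ is fixed. We denote by $C$ and $c$ positive constants that
depend only on $L$ and may change from line to line. Define
\begin{equation}\label{defJ}
 J(s,w)=\frac16\Big\{(w^2+2s)^{3/2}-w^3-3ws\Big\}
 =\frac12\int_0^s\big(\sqrt{w^2+2y}-w\big)\,dy+\frac{|w|^3-w^3}{6}.
\end{equation}
For $s\ge1$ and $|w|\le L\sqrt s$ one has
\begin{equation}\label{Jbounds}
 0\le J\le Cs^{3/2},\qquad |\partial_sJ|\le C\sqrt s,\qquad |\partial_wJ|\le Cs.
\end{equation}

\begin{theorem}\label{thm:sources}
Let $s\ge2$ and $|w|,|w_+|,|w_-|\le L\sqrt s$.

\noindent
(i) The functions $a$ and $b$ are positive, and
\begin{equation}\label{abasy}
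 |\log a(-s,w)+J(s,w)|\le C,\qquad |\log b(-s,w)+J(s,w)|\le C.
\end{equation}

\noindent
(ii) For every integer $1\le k\le s^2$,
\begin{equation}\label{kbound}
 G_k(-s;w,\dots,w)\le F_2(-s)\exp\big\{-kJ(s,w)+Ck^2\log s\big\}.
\end{equation}

\noindent
(iii) If $\sigma_+=\sigma_-=1$, then
\begin{equation}\label{twobound}
 F(-s)\ge F_2(-s)\exp\big\{-J(s,w_+)-J(s,w_-)-C\big\}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.}
Asymptotics of $a$ and $b$ for fixed $w$ go back to \cite{BR}. We need
uniformity in $w$ and $k$, so we derive the estimates directly from \eqref{lax}.

\medskip\noindent{\bf Proof.}
\step{Proof of (i)}%
The case $k=1$ of \eqref{baik} shows that $a\ge0$. Then $b\ge0$ by \eqref{sym},
and so $a$ is nondecreasing in $x$. If $a$ vanished at $x_0$, both $a$ and $b$
would vanish on $(-\infty,x_0]$. By \eqref{lax} they would vanish identically,
contradicting $a\to1$. Thus $a>0$, and $b>0$ by \eqref{sym}.

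Assume first that $w\ge0$. The ratio $R=b/a>0$ solves
\begin{equation}\label{ric}
 R'=q-wR-qR^2=-q\,(R-R_0)(R+R_0^{-1}),\qquad
 R_0=\frac{2q}{w+\sqrt{w^2+4q^2}} .
\end{equation}
Here $0<R_0\le1$, and $R_0$ is nonincreasing in $x$ because $q$ is decreasing.
We claim that
\begin{equation}\label{trap}
 R_0\le R\le1\qquad\text{on }\R .
\end{equation}
Suppose that $R(x_0)>1$. Going to the left from $x_0$ we have
$R'\le-q(x_0)(R^2-1)$, so $R$ blows up at a finite point. This is impossible
since $a>0$. Suppose next that $d=R_0(x_0)-R(x_0)>0$. Going to the left, $R$
decreases and $R_0$ does not, so $R'\ge q(x_0)d$ throughout. Then $R$ reaches
$0$, which is impossible since $b>0$. This proves \eqref{trap}.

From \eqref{ric} and \eqref{trap} we obtain $0\le q(R-R_0)\le-R'$. Since
$a'/a=qR$ and $a\to1$, it follows that
\begin{equation}
 0\le-\log a(-s,w)-\int_{-s}^\infty qR_0\,dx\le R(-s)\le1 .
\end{equation}
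Now $qR_0=\frac12(\sqrt{w^2+4q^2}-w)$ is a $1$-Lipschitz function of $q$ that
vanishes at $q=0$. Replacing $q(x)$ by $\sqrt{\max(-x,0)/2}$ therefore changes
the integral by a bounded amount, and it turns the integral into $J(s,w)$. This
gives the estimate for $a$. The estimate for $b$ follows because
$1\ge R(-s)\ge q(-s)/(w+q(-s))\ge c$.

For negative drifts we use \eqref{sym}, which says that
\[
 a(-s,-w)=b(-s,w)\,e^{-w^3/3-sw},\qquad b(-s,-w)=a(-s,w)\,e^{-w^3/3-sw}.
\]
Since $J(s,-w)=J(s,w)+w^3/3+sw$, the proof of (i) is complete.

\step{Proof of (ii)}%
Put $w_m=w+m/(ks)$ for $m=1,\dots,k$. By monotonicity the left hand side of
\eqref{kbound} is at most $G_k(-s;w_1,\dots,w_k)$, and we estimate this by
\eqref{baik}.

By \eqref{lax} we can write $(w+\partial_x)^na=P_na+Q_nb$, where $P_n$ and $Q_n$
are polynomials in $x,w,q$ and $p=q'$. They are determined by $P_0=1$, $Q_0=0$
and
\begin{equation}
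 P_{n+1}=DP_n+wP_n+qQ_n,\qquad Q_{n+1}=DQ_n+qP_n,
\end{equation}
where $D=\partial_x+p\,\partial_q+(xq+2q^3)\,\partial_p$. Their total degree is
at most $2n$. Let $N_n$ be the sum of the absolute values of all their
coefficients. On polynomials of degree at most $2n$, the operator $D$ multiplies
such a sum by at most $6n$. Hence $N_{n+1}\le(6n+2)N_n$, and $N_n\le(6k)^k$ for
$n<k$.

At $x=-s$ all four variables are bounded by $Cs$. Moreover
$|J(s,w_m)-J(s,w)|\le C$ by \eqref{Jbounds}. By (i), applied with $L+1$, every
entry of the determinant is at most
\[
 C(6k)^k(Cs)^{2k}e^{-J(s,w)}\le\exp\{-J(s,w)+Ck\log s\}
\]
in absolute value. The determinant has $k!$ terms, and the denominator in
\eqref{baik} is at least $(ks)^{-k^2}$. Since $k\le s^2$, this proves
\eqref{kbound}.

\step{Proof of (iii)}%
Suppose that $w_++w_-\neq0$, and let $N(x)$ be the coefficient of $F_2'(x)$ in
\eqref{BR}. Equations \eqref{lax} give $N'=b_+b_->0$, and (i) gives $N(x)\to0$
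as $x\to-\infty$. Thus $N\ge0$ and $F\ge a_+a_-F_2$. This inequality extends to
$w_++w_-=0$, because $F$ is nondecreasing in $w_+$ and $a$ is continuous. Now
\eqref{twobound} follows from (i).
\qed

\section{Lower Tail for General $\sigma$}\label{sec:general}
\subsection{Asymptotic Formula}
Our main result is the following.

\begin{theorem}\label{thm:main}
There are $C$ and $s_0$, depending only on $L$, with the following property. Let
$s\ge s_0$, $0<\sigma_\pm\le L$ and $|w_\pm|\le L\sqrt s$. Put
$\sigma=\min(\sigma_+,\sigma_-)$ and define $\mathcal R$ by
\begin{equation}\label{main}
 \log F(-s)=-\frac{s^3}{12}-\frac{J(s,w_+)}{\sigma_+^2}
 -\frac{J(s,w_-)}{\sigma_-^2}+\mathcal R .
\end{equation}
Then
\begin{equation}\label{remainder}
 -C\sigma^{-2}\sqrt s\,\log s\le\mathcal R\le C\sigma^{-10/3}\sqrt s\,\log s .
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Since $J(s,0)=\frac{\sqrt2}3s^{3/2}$, we obtain for each fixed $\sigma>0$
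\begin{equation}\label{mainsigma}
 \log F^{(\sigma)}(-s)=-\frac{s^3}{12}-\frac{2\sqrt2}{3\sigma^2}\,s^{3/2}
 +O(\sqrt s\,\log s).
\end{equation}
For $\sigma=1$ this agrees with the tail of the Baik-Rains distribution. If
$\sigma$ tends to zero with $s$, the remainder stays negligible compared with
the second term as long as $\sigma\gg s^{-3/4}(\log s)^{3/4}$.

\item Let $h_0$ be $\sqrt2\,\sigma$ times a two-sided standard Brownian motion.
The limiting height at position $X$ has the law of
$h(X)=\sup_y\{h_0(y)+\cA(y)-(y-X)^2\}$. Taking $w_\pm=\mp X$ we find, for fixed
$\sigma>0$ and uniformly in $|X|\le L\sqrt s$,
\begin{equation}
 \log\Prob\big[h(X)\le-X^2-s\big]
 =-\frac{s^3}{12}-\frac{(X^2+2s)^{3/2}}{3\sigma^2}+O(\sqrt s\,\log s).
\end{equation}
\end{enumerate}
The proof occupies the rest of this section.

\subsection{Energy of a Barrier}
For a continuous function $\phi$ on $[0,\infty)$ we define
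\begin{equation}\label{defE}
 \cE(\phi)=\inf\Big\{\frac14\int_0^\infty\psi'(x)^2dx\ :\
 \psi\text{ absolutely continuous},\ \psi(0)=0,\ \psi\ge\phi\Big\}.
\end{equation}
The infimum of the empty set is $\infty$. In particular $\cE(\phi)=\infty$ if
$\phi(0)>0$. The next proposition relates this energy to avoidance
probabilities. It requires no regularity of $\phi$ beyond continuity, and its
constant $C$ is absolute.

\begin{proposition}\label{prop:energy}
Let $\phi$ be continuous and $\sigma>0$.

\noindent
(i) One has
\begin{equation}\label{Eupper}
 \Prob\big[\phi(x)+\sqrt2\,\sigma B(x)\le0\ \text{ for all }x\ge0\big]
 \le e^{-\cE(\phi)/\sigma^2}.
\end{equation}

\noindent
(ii) Let $k\ge1$, $s\ge2$, $\alpha>0$, $\eps>0$ and $\delta=\alpha s^{-5}$. Then
\begin{multline}\label{Elower}
 \Prob\big[\phi(x)+\sigma M_k(x)\le\delta(1+x)\ \text{ for all }x\ge0\big]\\
 \ge\exp\Big\{-\frac{k(1+\eps)}{\sigma^2}\,\cE(\phi)
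 -C\Big(\frac{k(1+\eps^{-1})\alpha^2}{\sigma^2}
 +\frac{k^3\sigma^2}{\alpha^2}\Big)\log s\Big\}.
\end{multline}
\end{proposition}

\noindent{\bf Proof.}
\step{Upper bound}%
For a finite set $S\subset(0,\infty)$ let $\cE_S$ be the infimum \eqref{defE}
with $\psi\ge\phi$ required only on $S$. Express the values of $B$ on $S$
through its normalized increments, which form a standard Gaussian vector. The
constraint $-\sqrt2\,\sigma B\ge\phi$ on $S$ says that this vector lies in a
closed convex set. The distance $d$ of that set from the origin satisfies
$d^2/2=\cE_S/\sigma^2$, because linear interpolation minimizes the energy. If
$d>0$ the set lies in a half-space at distance $d$ from the origin. In all cases
its probability is thus at most $e^{-d^2/2}$.

Let $S$ increase to the set of positive rationals. Then $\cE_S$ increases to a
limit $\cE_\infty\le\cE(\phi)$. If $\cE_\infty<\infty$, the derivatives of the
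minimizers have a weak limit point in $L^2(0,\infty)$. Its integral $\psi$
dominates $\phi$ at the rationals, hence everywhere, and has energy at most
$\cE_\infty$. Therefore $\cE_\infty=\cE(\phi)$. This proves \eqref{Eupper}, and
it also shows that $\cE$ is measurable.

\step{A narrow tube}%
Put
\begin{equation}
 \gamma(x)=\max\Big\{\sqrt{\min(x,s^{10})}-s^{-5},\,0\Big\},\qquad
 \rho(x)=s^{-5}(1+x)+\gamma(x).
\end{equation}
The function $\rho$ is increasing. Considering separately the ranges
$x\le s^{-10}$, $s^{-10}\le x\le s^{10}$ and $x\ge s^{10}$, one checks that
$\rho(x)\ge\sqrt x$. Also $\gamma(0)=0$ and
$\int_0^\infty\gamma'^2\,dx=5\log s$. We show that for every $y>0$
\begin{equation}\label{tube}
 \Prob\big[|B(x)|\le y\rho(x)\ \text{ for all }x\ge0\big]
 \ge\exp\{-Cy^{-2}\log s\}.
\end{equation}
Let $t_{-1}=0$, and for $j\ge0$ let $t_j=2^js^{-10}$ and
$r_j=\sqrt{t_j}+s^{-5}t_j$. Then $\sum_{i\le j}r_i\le4r_j$, and $r_j\le4\rho(x)$
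for $x\in[t_{j-1},t_j]$. So the event in \eqref{tube} contains the intersection
of the independent events
\[
 \max_{t_{j-1}\le x\le t_j}|B(x)-B(t_{j-1})|\le yr_j/16,\qquad j\ge0 .
\]
The classical small ball estimate gives
$\Prob[\max_{[0,1]}|B|\le z]\ge e^{-C/z^2}$ for $z\le2$, and Kolmogorov's
inequality gives the same for $z\ge2$. By scaling, the $j$th event has
probability at least $\exp\{-Cy^{-2}t_j/r_j^2\}$. Since
\[
 \sum_{j\ge0}\frac{t_j}{r_j^2}\le\sum_{j\ge0}\min(1,2^{-j}s^{20})\le C\log s,
\]
we obtain \eqref{tube}.

\step{Lower bound}%
We may assume that $\cE(\phi)<\infty$. Take a function $\psi$ of finite energy
that is admissible in \eqref{defE}. Set $\tilde\psi=\psi+\alpha\gamma$ and
$W_i=\sqrt2\,\sigma B_i+\tilde\psi$, and consider the event
\begin{equation}\label{kevent}
 |W_i(x)|\le\frac{\alpha\rho(x)}{2k}\qquad
 \text{for all }x\ge0\text{ and }1\le i\le k .
\end{equation}
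Along any partition in \eqref{defM} the increments of $\tilde\psi$ add up to
$\tilde\psi(x)$. On the event \eqref{kevent} the increments of the $W_i$ add up
to at most $\alpha\rho(x)$. Therefore
\[
 \sigma M_k(x)\le\alpha\rho(x)-\tilde\psi(x)=\delta(1+x)-\psi(x)
 \le\delta(1+x)-\phi(x),
\]
so \eqref{kevent} implies the event in \eqref{Elower}.

Let $K$ be a symmetric set of paths, and let $g(0)=0$ and $g'\in L^2$. The
Cameron-Martin formula and Jensen's inequality give the well-known bound
$\Prob[B+g\in K]\ge e^{-\frac12\int g'^2}\,\Prob[B\in K]$; see \cite{LS}. We
apply it with $g=\tilde\psi/(\sqrt2\,\sigma)$ and use \eqref{tube} with
$y=\alpha/(2\sqrt2\,k\sigma)$. The probability of \eqref{kevent} is then at least
\[
 \exp\Big\{-\frac{k}{4\sigma^2}\int_0^\infty\tilde\psi'^2\,dx
 -\frac{Ck^3\sigma^2}{\alpha^2}\log s\Big\}.
\]
Finally
$\int\tilde\psi'^2\le(1+\eps)\int\psi'^2+5(1+\eps^{-1})\alpha^2\log s$.
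Optimizing over $\psi$ gives \eqref{Elower}.
\qed

\subsection{Connection to the Solvable Models}
We now take the barriers formed by the Airy process,
\begin{equation}\label{defphi}
 \phi_\pm(x)=\cP(\pm x)+s-2w_\pm x,\qquad x\ge0,
\end{equation}
and write $\cE_\pm=\cE(\phi_\pm)$ and $J_\pm=J(s,w_\pm)$. Both energies are
infinite unless $\cA(0)\le-s$. Hence, if $\E_s$ denotes expectation conditioned
on $\cA(0)\le-s$, we have for $\lambda_\pm>0$
\begin{equation}\label{defZ}
 Z(\lambda_+,\lambda_-):=\E_s\,e^{-\lambda_+\cE_+-\lambda_-\cE_-}
 =\frac{\E\,e^{-\lambda_+\cE_+-\lambda_-\cE_-}}{F_2(-s)} .
\end{equation}
Given $\cA$, the two sides in \eqref{defF} are independent. Thus \eqref{Eupper}
gives
\begin{equation}\label{FZ}
 F(-s)\le F_2(-s)\,Z(\sigma_+^{-2},\sigma_-^{-2}).
\end{equation}
The next proposition says that $\cE_\pm$ may be replaced by the constants
$J_\pm$ in the Laplace transform $Z$.

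\begin{proposition}\label{prop:laplace}
Let $s$ be sufficiently large, depending on $L$. Let $|w_\pm|\le L\sqrt s$ and
$\lambda_\pm>0$, and put $\Lambda=\max(1,\lambda_+,\lambda_-)$.

\noindent
(i) If $\Lambda\le s^{3/2}$, then
\begin{equation}\label{Zup}
 \log Z(\lambda_+,\lambda_-)\le-\lambda_+J_+-\lambda_-J_-
 +C\Lambda^{5/3}\sqrt s\,\log s .
\end{equation}

\noindent
(ii) Without restriction on $\Lambda$,
\begin{equation}\label{Zlow}
 \log Z(\lambda_+,\lambda_-)\ge-\lambda_+J_+-\lambda_-J_-
 -C\Lambda\sqrt s\,\log s .
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
\step{Proof of (i)}%
We choose
\begin{equation}
 k=\lceil2\Lambda\rceil,\qquad \eps=k^{2/3}s^{-1},\qquad
 \alpha=k^{2/3}s^{-1/4}.
\end{equation}
Since $k\le3\Lambda\le3s^{3/2}$, we have $\eps\le3$ and, for large $s$,
$\delta=\alpha s^{-5}\le s^{-4}$. With these choices
\[
 k(1+\eps^{-1})\alpha^2+k^3\alpha^{-2}+k^2\le Ck^{5/3}\sqrt s .
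\]
Apply \eqref{Elower} with $\sigma=1$ and $\phi=\phi_+$, and average over $\cA$.
The event on its left hand side reads
\[
 \cP(x)+M_k(x)-2w'x\le-s'\quad\text{for all }x\ge0,\qquad
 s'=s-\delta,\quad w'=w_++\delta/2 .
\]
Its probability is $G_k(-s';w',\dots,w')$, to which we apply \eqref{kbound} with
$L+1$ in place of $L$. By \eqref{TWtail} and \eqref{Jbounds} we have
$F_2(-s')\le CF_2(-s)$ and $|J(s',w')-J_+|\le C$. Altogether
\begin{equation}\label{integer}
 \log\E_s\,e^{-k(1+\eps)\cE_+}\le-kJ_++Ck^{5/3}\sqrt s\,\log s .
\end{equation}
Because $2\lambda_+\le k(1+\eps)$, Jensen's inequality now gives
\begin{align*}
 \log\E_s\,e^{-2\lambda_+\cE_+}
 &\le-\frac{2\lambda_+}{1+\eps}\,J_++Ck^{5/3}\sqrt s\,\log s\\
 &\le-2\lambda_+J_++C\Lambda^{5/3}\sqrt s\,\log s .
\end{align*}
In the second line we used $\lambda_+\eps J_+\le Ck^{5/3}\sqrt s$. By reflection
symmetry the same bound holds for the minus sign, and \eqref{Zup} follows from
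the Cauchy-Schwarz inequality.

\step{Proof of (ii)}%
Comparing \eqref{FZ} for $\sigma_\pm=1$ with \eqref{twobound}, we get
\begin{equation}\label{Z11}
 \log Z(1,1)\ge-J_+-J_--C .
\end{equation}
Put $\theta=1/(2\Lambda)$ and define $\mu_\pm$ by
$\theta\lambda_\pm+(1-\theta)\mu_\pm=1$. Then $\frac12\le\mu_\pm\le2$.
H\"older's inequality gives
\[
 \log Z(1,1)\le\theta\log Z(\lambda_+,\lambda_-)+(1-\theta)\log Z(\mu_+,\mu_-).
\]
We bound the left hand side from below by \eqref{Z11}, and the last term from
above by \eqref{Zup}. The result is
\[
 \theta\log Z(\lambda_+,\lambda_-)\ge-\theta(\lambda_+J_++\lambda_-J_-)
 -C\sqrt s\,\log s ,
\]
which is \eqref{Zlow}.
\qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $\lambda_\pm=\sigma_\pm^{-2}$. Since $\sigma\le L$, we have
$\Lambda\le L^2\sigma^{-2}$. For the same reason the terms $O(\log s)$ in
\eqref{TWtail} can be absorbed in both bounds of \eqref{remainder}.

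\step{Upper bound}%
If $\sigma\ge s^{-3/4}$, the upper bound follows from \eqref{FZ}, \eqref{Zup}
and \eqref{TWtail}. If $\sigma<s^{-3/4}$, then
\[
 \lambda_+J_++\lambda_-J_-\le C\sigma^{-2}s^{3/2}\le C\sigma^{-10/3}\sqrt s .
\]
In this case it is enough to use $F(-s)\le F_2(-s)$, which comes from taking
$x=0$ in \eqref{defF}.

\step{Lower bound}%
Take $k=1$, $\eps=s^{-1}$, $\alpha=s^{-1/4}$ and $\delta=\alpha s^{-5}$. The
functions $\tilde\phi_\pm(x)=\phi_\pm(x)+\delta(1+x)$ are the barriers
\eqref{defphi} with parameters $\tilde s=s+\delta$ and
$\tilde w_\pm=w_\pm-\delta/2$. Since $M_1=\sqrt2B_1$, inequality \eqref{Elower}
applied to $\tilde\phi_\pm$ gives
\[
 \Prob\big[\phi_\pm+\sqrt2\,\sigma_\pm B_\pm\le0\text{ on }[0,\infty)\,\big|\,\cA\big]
 \ge\exp\big\{-(1+\eps)\lambda_\pm\cE(\tilde\phi_\pm)
 -C\sigma^{-2}\sqrt s\,\log s\big\}.
\]
We multiply the two inequalities and average over $\cA$. Writing $\tilde Z$ for
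\eqref{defZ} with the new parameters, we obtain
\[
 F(-s)\ge F_2(-\tilde s)\,
 \tilde Z\big((1+\eps)\lambda_+,(1+\eps)\lambda_-\big)\,
 e^{-C\sigma^{-2}\sqrt s\,\log s}.
\]
Now apply \eqref{Zlow} with $L+1$ in place of $L$. We have
$F_2(-\tilde s)\ge cF_2(-s)$, $|J(\tilde s,\tilde w_\pm)-J_\pm|\le C$ and
$\eps\lambda_\pm J_\pm\le C\sigma^{-2}\sqrt s$. Together with \eqref{TWtail}
this gives the lower bound in \eqref{remainder}.
\qed

\section{Transition to the Flat Case}\label{sec:flat}
By \eqref{mainsigma} and \eqref{TWtail}, the cubic coefficient is discontinuous
at $\sigma=0$. We determine the scale on which it changes.

\begin{theorem}\label{thm:flat}
Let $\sigma=\sigma(s)\in(0,L]$. Then
\begin{equation}
 \lim_{s\to\infty}\frac{\log F^{(\sigma)}(-s)}{s^3}=
 \begin{cases}
  -1/12, & \text{if }\sigma s^{3/4}\to\infty,\\
  -1/6, & \text{if }\sigma s^{3/4}\to0 .
 \end{cases}
\end{equation}
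\end{theorem}

\noindent{\bf Remark.}
The proof of the second case also applies when $\sigma$ is fixed and one
conditions on a typical realization of the initial profile. The conditional
probability then has the flat coefficient $1/6$, in line with the results of
\cite{QR} for deterministic data. The coefficient $1/12$ in \eqref{mainsigma} is
therefore due to rare initial profiles.

\medskip\noindent{\bf Proof.}
In the first case $\sigma^{-2}s^{3/2}=o(s^3)$. The claim follows from the lower
bound in \eqref{remainder} and from $F^{(\sigma)}\le F_2$.

In the second case fix $0<\eta<1$. Let $h_0(\pm x)=\sqrt2\,\sigma B_\pm(x)$ and
$I=[-3\sqrt s,3\sqrt s]$, and define
\[
 D=\big\{\cA(x)\le x^2/2-2s\ \text{ for all }x\notin I\big\}.
\]
Outside $I$ we have $x^2/2-2s\ge x^2/4+s/4$. Hence $\Prob[D]\to1$ by Theorem
\ref{thm:known} (iv). On $D$ we have $\cP(x)\le-x^2/2-2s$ for $x\notin I$. The
event $D$, and the other events for $\cA$ used below, are decreasing. They are
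positively correlated by Theorem \ref{thm:known} (iv), as one sees by imposing
the constraints on finite sets of rational points and passing to the limit.

\step{Upper bound}%
One has
\[
 F^{(\sigma)}(-s)\le\Prob\big[\max_I|h_0|>\eta s\big]
 +\Prob\big[\max_I\cP\le-(1-\eta)s\big].
\]
By the reflection principle the first term is at most
$8\exp\{-\eta^2s^{3/2}/(12\sigma^2)\}$. This is eventually smaller than
$e^{-s^3}$, because $\sigma s^{3/4}\to0$. The event in the second term,
intersected with $D$, implies $\sup_\R\cP\le-(1-\eta)s$. By positive correlation
the second term is at most $F^{(0)}(-(1-\eta)s)/\Prob[D]$.

\step{Lower bound}%
Let $D'$ be the event that $h_0\le\eta s$ on $I$ and $h_0(x)\le x^2/2$ outside
$I$. Its probability tends to one. If $D$ and $D'$ occur and
$\sup_\R\cP\le-(1+\eta)s$, then $\cP+h_0\le-s$ everywhere. By independence and
positive correlation,
\[
 F^{(\sigma)}(-s)\ge\Prob[D']\,\Prob[D]\,F^{(0)}(-(1+\eta)s).
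\]
We insert \eqref{TWtail} in both bounds, let $s\to\infty$, and then let
$\eta\to0$.
\qed

\section{Conclusion}\label{sec:conc}
We have determined the lower tail of the KPZ height distribution with Brownian
initial conditions up to a remainder of order $\sqrt s\,\log s$. By Theorem
\ref{thm:main} the cubic term is the same for all $\sigma>0$, and the next term
is the stationary one divided by $\sigma^2$. By Theorem \ref{thm:flat} the flat
tail takes over when $\sigma$ falls below $s^{-3/4}$. Together with the upper
tail obtained in \cite{FV}, this gives the decay of $F^{(\sigma)}$ in both
directions for every $\sigma$.

Several questions are not answered here. We have not found a closed formula for
$F^{(\sigma)}$ itself, and we have not shown that the order of the remainder is
optimal. For $\sigma=\kappa s^{-3/4}$ with $\kappa$ fixed, the two terms of
\eqref{mainsigma} are comparable. We expect the cubic coefficient to be a
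nontrivial function of $\kappa$ in this regime, but our estimates do not
determine it.

\end{document}
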